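\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\geu}{g_{\mathrm{eucl}}}
\newcommand{\D}{\mathcal{D}}

\title[Total mean curvature under Ricci and sectional bounds]{Gromov's mean-of-the-mean-curvature conjecture under lower Ricci and sectional curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The total geodesic curvature of the boundary of a compact surface is bounded above in terms of the boundary length and a lower bound for the Gauss curvature.
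In dimensions $n\ge3$, the analogous statement for scalar curvature, conjectured by Gromov, is known to fail unless the mean curvature is bounded below.
We show that strengthening the lower curvature bound in the interior does not repair it.

We construct metrics on $T^{n-1}\times[0,1]$ with a fixed flat boundary, almost nonnegative curvature operator, and arbitrarily large total mean curvature.
For Ricci curvature the failure is universal: every metric on the boundary of a compact connected manifold of dimension $n\ge3$ has extensions of positive Ricci curvature with arbitrarily large total mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

A lower curvature bound on a compact manifold restricts how convex its boundary can be.
Gromov proposed the following integral form of this principle.

\begin{conjecture}[Gromov {\cite[p.~232]{G}}]
For every closed Riemannian manifold $(\Sigma,\gamma)$ and every $\sigma\in\R$ there is a constant $C$ such that
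\[
\int_{\partial X}H\le C
\]
for all compact Riemannian manifolds $X$ with boundary $(\Sigma,\gamma)$ and $\scal_X\ge\sigma$.
\end{conjecture}

Throughout, $H$ is the trace of the second fundamental form, with the sign for which the unit ball in $\R^n$ has $H=n-1$.
The following is known.
\begin{itemize}
\item
The conjecture holds if $H\ge0$.
Building on work of Shi and Tam \cite{ST}, of Shi, Wang, and Wei \cite{SWW}, and of Frenck, Hanke, and Hirsch \cite{FHH}, this was completed by W.~Wang and Wei in \cite{WW}.
\item
It holds for spin manifolds if $C$ may also depend on a lower bound for $H$, by B\"ar \cite{B1} and by \cite{FHH}.
\item
It holds for surfaces with no assumption on $H$.
B\"ar proves in \cite{B2} that $K\ge-c^2$ implies $\int_{\partial X}H\le(4\pi^2+c^2\,\mathrm{Length}(\partial X)^2)^{1/2}$.
\item
With no assumption on $H$, it fails in every dimension $n\ge3$ \cite{B2}.
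Z.~Wang \cite{W} has since found scalar-flat counterexamples for every $X$ and every $\gamma$.
\end{itemize}

On a surface, scalar, Ricci, and sectional curvature carry the same information.
So B\"ar's surface theorem has several possible analogues in higher dimensions.
The counterexamples in \cite{B2,W} exclude only the scalar curvature version, because their Ricci curvature is not bounded below.

There are reasons to expect an estimate under a stronger hypothesis.
For a domain in $\R^n$ with connected boundary, Minkowski's formula $(n-2)\int H=\int\scal_\gamma\langle x,\nu\rangle$ gives an intrinsic bound with no assumption on $H$.
For a metric $dt^2+\gamma_t$ with flat slices, such as the warped products over tori in \cite{B2}, one has
\[
\frac{d}{dt}\int H=-\int\big(\scal-\Ric(\partial_t,\partial_t)\big),
\]
so $\Ric\ge0$ forces $\int_{\partial X}H\le0$.
Estimates for $\Ric\ge0$ and mean convex boundary were obtained by Miao and X.~Wang in \cite{MW}.
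We show that, nevertheless, even a lower bound on the curvature operator does not suffice.

\begin{theorem}\label{thm.sec}
Let $n\ge3$ and $X=T^{n-1}\times[0,1]$.
There exist a flat metric $\gamma$ on $\partial X$ and smooth Riemannian metrics $g_i$ on $X$, $i=1,2,\dots$, such that
\begin{enumerate}[label=(\roman*)]
\item the curvature operator of $g_i$, and hence its sectional curvature, is at least $-1/i$,
\item $g_i$ induces $\gamma$ on $\partial X$,
\item $\int_{\partial X}H_{g_i}\to\infty$ as $i\to\infty$.
\end{enumerate}
\end{theorem}

Thus the surface theorem fails in every dimension $n\ge3$ and for every $c>0$, whichever of the standard curvature notions replaces $K$.
By \cite{B1}, these examples have $\min H_{g_i}\to-\infty$.

For Ricci curvature we can prescribe the manifold, the boundary metric, and the lower bound.

\begin{theorem}\label{thm.ric}
Let $X$ be a compact connected manifold of dimension $n\ge3$ with nonempty boundary.
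Let $\gamma$ be a Riemannian metric on $\partial X$ and let $\lambda\in\R$.
There exist smooth Riemannian metrics $g_i$ on $X$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Ric_{g_i}>\lambda g_i$,
\item $g_i$ induces $\gamma$ on $\partial X$,
\item $\int_{\partial X}H_{g_i}\to\infty$ as $i\to\infty$.
\end{enumerate}
\end{theorem}

For example, the round $2$-sphere bounds balls of positive Ricci curvature whose Brown--York mass tends to $-\infty$.
Metrics satisfying (i) and (ii) were constructed by W.~Wang and Zhu in \cite{WZ}, and we use their result as a starting point.

\begin{remark}
The boundary in Theorem~\ref{thm.sec} has two components.
We do not decide whether it can be made connected, or whether $-1/i$ can be replaced by $0$.
Our proof also gives no upper curvature bound.
\end{remark}

Both proofs start from folded paper.
For Theorem~\ref{thm.sec} we take the region between a round cylinder and a Schwarz lantern \cite{Sch}.
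Both boundary components are intrinsically flat, and the total mean curvature is positive.
The difficulty is to smooth the vertices of the lantern while keeping the boundary flat and the curvature almost nonnegative.
We do this by an explicit formula.
It rests on Darboux's classical device of studying an isometric embedding through the metric $\gamma-d\xi^2$, where $\xi$ is one coordinate function; see \cite[Chapter~3]{HH}.
Coverings and rescaling then amplify the total mean curvature.

For Theorem~\ref{thm.ric} we use a doubly periodic folded plane of positive total mean curvature.
We round it off so that its metric is slightly too large, and remove the excess in a boundary layer of positive Ricci curvature.
Layers of this kind are familiar from \cite{P,SWW,BH}; what matters here is that the loss of total mean curvature can be made arbitrarily small.
Amplifying a periodic model, and inserting it at high frequency into one boundary chart, are also the final steps in \cite{W}.
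The model there is a small scalar-flat perturbation of a product, corrected conformally.

\section{Proof of Theorem~\ref{thm.sec}}

It suffices to treat $n=3$, since we can take the product with a flat torus.
For $n=3$, lower bounds for the sectional curvature and for the curvature operator are equivalent.

\subsection*{Step 1: Folding a plane}

We use coordinates $(s,t)$ on the Euclidean plane and $(x,y,z)$ on $\R^3$.
Domains lie below their bounding surfaces, with $z$ as the height.
The total mean curvature of a polyhedral surface is the sum over all edges of length times exterior dihedral angle, where convex edges count positively.

Fix $\beta\in(0,\frac\pi2)$ and put
\[
e_\varphi=(\cos\varphi,0,-\sin\varphi),\qquad n_\varphi=(\sin\varphi,0,\cos\varphi),\qquad e_y=(0,1,0).
\]
A \emph{face of type $(\varphi,\pm)$} is an affine isometric map from a planar region to $\R^3$ with
\[
\partial_s\mapsto e_\varphi,\qquad \partial_t\mapsto\cos\beta\,e_y\pm\sin\beta\,n_\varphi .
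\]
Its upper unit normal is $\cos\beta\,n_\varphi\mp\sin\beta\,e_y$.
For $0<|\Theta|<\pi$ define $p$ and $\omega\in(0,\pi)$ by
\begin{equation}\label{eq.fold}
p=\sin\beta\cot\tfrac\Theta2,\qquad \cos\tfrac\omega2=\cos\beta\cos\tfrac\Theta2 .
\end{equation}
Faces of types $(\varphi,\mp)$ and $(\varphi+\Theta,\pm)$ take the same value on the vector $\pm p\,\partial_s+\partial_t$.
Hence they can be joined along a crease in this direction, with the first face on the left.
The angle between their normals is $\omega$, and the crease is convex exactly if $\Theta>0$.

\subsection*{Step 2: The lantern}

In the rest of this section, $\Theta\in(0,\frac\pi2)$ is determined by $\tan\frac\Theta2=\sin\beta$, so that $p=1$.
Let $\Psi_0$ be of type $(0,-)$ on $\{s\le t\}$ and of type $(\Theta,+)$ on $\{s\ge t\}$, with $\Psi_0(0,0)=0$.
Put $R=[-\frac14,\frac54]\times[0,1]$.

The rotation $\iota_0$ by $\pi$ about the line through $\Psi_0(\frac12,\frac12)$ with direction $n_{\Theta/2}$ satisfies $\iota_0\Psi_0(s,t)=\Psi_0(1-s,1-t)$.
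The four sides of $\Psi_0(R)$ lie in the planes
\[
\{y=0\},\qquad\{y=\cos\beta\},\qquad\Pi_0=\{x=-\tfrac14\},\qquad\iota_0\Pi_0 .
\]
The last two meet at the angle $\Theta$ in a line parallel to $e_y$, which we call the axis.
Its height is $-\sin\beta-(5\cos\Theta+1)/(4\sin\Theta)$, so it passes strictly below the two faces.
Hence $\Psi_0(R)$ and the four planes bound a convex polyhedron.
We remove the $\varrho$-neighborhood of the axis, where $2\varrho$ is less than the distance from the axis to $\Psi_0(R)$.
The result $Q_0$ is a cube with a folded top, a cylindrical bottom, and four planar sides.

Repeated reflection of $Q_0$ in its sides produces the region between a cylinder and a Schwarz lantern, each of whose vertices is stretched to a short convex edge.
One such edge contains $\Psi_0([-\frac14,0]\times\{0\})$.
The smoothing will remove the contribution of these short edges, so we do not count them.

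The diagonal contributes $\sqrt2\,\omega$ to the total mean curvature of $Q_0$.
The two concave edges have length $\frac54$ and exterior angle $-2\beta$, and each is shared by two copies of $Q_0$.
The bottom contributes $-\Theta\cos\beta$.
The sum is
\begin{equation}\label{eq.m}
m=\sqrt2\,\omega-\tfrac52\beta-\Theta\cos\beta .
\end{equation}
As $\beta\to\frac\pi2$ we have $\omega\to\pi$ and $m\to\pi(\sqrt2-\frac54)>0$.
We fix $\beta$ such that $m>0$.

\subsection*{Step 3: Smoothing a vertex}

We will enlarge $Q_0$ by the factor $N=L^2$, where $L$ is a large parameter, and smooth it at unit scale.
All constants in this section are independent of $L$.
We fix three smooth functions on $\R$:
\begin{itemize}
\item a nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$,
\item an even convex $P$ with $P(t)=|t|$ for $|t|\ge1$,
\item an increasing $\alpha$ with values in $(0,\omega)$ such that $\alpha(v)+\alpha(-v)=\omega$ for all $v$, and $\sin^2\frac{\alpha(v)}2=e^v$ for $v\ll0$.
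\end{itemize}
Put $\alpha_L(v)=\chi(v+L)\alpha(v)$ for $v\le0$ and $\alpha_L(v)=\omega-\alpha_L(-v)$ for $v\ge0$.
Let $\hat\alpha$ equal $\alpha$ on $(-\infty,0]$ and $\alpha_L$ on $[0,\infty)$, and define
\[
F(v)=\int_{-\infty}^v\sin^2\tfrac{\hat\alpha}{2}.
\]
Then $F$ is convex and $0<F'\le\sin^2\frac\omega2<1$.
Moreover, $F(v)=e^v$ for $v\ll0$ and $F''(v)=0$ for $v\ge L+1$.
On the $(s,t)$-plane we set
\begin{equation}\label{eq.darboux}
v=s-P(t),\qquad \xi=s-F(v),\qquad r=\sqrt{F(v)},\qquad g_B=ds^2+dt^2-d\xi^2 .
\end{equation}
The functions $(t,r)$ are coordinates which identify the plane with $\R\times(0,\infty)$.

\begin{lemma}\label{lem.vertex}
The tensor $g_B$ extends to a smooth Riemannian metric of nonnegative Gauss curvature on $B=\{(t,r)\mid r>-r_1\}$, for some $r_1>0$.
It is even in $t$, independent of $L$ for $|r|<r_1$, and flat outside $\mathcal C=\{|t|\le1,\ r^2\le F(L+1)\}$.
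The map
\[
\Psi=(\xi,t,r)\colon\R^2\to M=(\R\times B,\ dx^2+g_B)
\]
is an isometric embedding of the Euclidean plane whose mean curvature is bounded independently of $L$.
\end{lemma}

\begin{proof}
Put $W^2=1-|d\xi|^2$.
Since $|P'|\le1$, we have
\[
W^2=F'\big(2-F'(1+P'^2)\big)\ge2\cos^2(\tfrac\omega2)\,F'>0 .
\]
So $g_B$ is the metric induced on the spacelike graph of $\xi$ in Minkowski space.
The Euclidean Hessian of $\xi$ is $\nabla^2\xi=-F''dv^2+F'P''dt^2$.
Therefore
\[
K_B=-\frac{\det\nabla^2\xi}{W^4}=\frac{F'F''P''}{W^4}\ge0,
\]
and $K_B$ vanishes outside $\mathcal C$.
Where $F=e^v$, we have $F'=r^2$ and
\begin{equation}\label{eq.gB}
g_B=dt^2+2\,ds\,dF-dF^2=dt^2+4P'r\,dt\,dr+(8-4r^2)\,dr^2 .
\end{equation}
This is smooth and positive definite near $r=0$ and invariant under $r\mapsto-r$.
It provides the extension.

The map $\Psi$ is isometric by the definition of $g_B$.
Its image is the graph $x=\xi$ over $\{r>0\}$, and we regard $\{x\le\xi\}$ as the side below it.
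Since $\partial_x$ is parallel and has normal component $W$, the second fundamental form is $-\nabla^2\xi/W$.
It is bounded because $F''=\sqrt{F'}\cos(\frac{\hat\alpha}2)\,\hat\alpha'$ and $W\ge c\sqrt{F'}$.
\end{proof}

Next we identify the flat part of $M\cap\{t\ge0\}$ with a subset of $\R^3$.
Let $D=(1,\cos\beta,-\sin\beta)$ be the direction of the crease of $\Psi_0$, and let $\nu_0=(0,\sin\beta,\cos\beta)$ be the normal of its left face.
Let $c(v)$ be a space curve whose velocity is $e_0$ rotated about $D$ by the angle $\hat\alpha(v)$, that is,
\begin{equation}\label{eq.c}
c'=\tfrac12D+\cos\hat\alpha\,\big(e_0-\tfrac12D\big)-\tfrac1{\sqrt2}\sin\hat\alpha\;\nu_0 .
\end{equation}
Then $c'=e_\Theta$ for $v\ge L+1$.
With $Y(t)=\int_0^t(1-P'^2\sin^2\beta)^{1/2}$ we define, for $t\ge0$,
\begin{equation}\label{eq.E}
E(s,t)=
\begin{cases}
tD+c(s-t)&\text{if }t\ge1,\\
s\,e_\Theta+\sin\beta\,P(t)\,n_\Theta+Y(t)\,e_y+\mathrm{const}&\text{if }v\ge L+1.
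\end{cases}
\end{equation}
Both expressions are isometric parametrizations of cylinders.
On the overlap both are faces of type $(\Theta,+)$, so they agree for a suitable constant.

The $x$-component of $c'$ is $\frac12(1+\cos\hat\alpha)=1-F'$.
In particular, $\sin^2\frac\omega2=1-\cos\Theta=\sin\beta\sin\Theta$.
It follows that the $x$-component of $E$ has differential $d\xi$ in both cases.
We translate $E$ so that $E_x=\xi$, $E_y=0$ along $t=0$, and $E_z(0,1)=0$.
Then $|E-\Psi_0|=O(L)$.

By \eqref{eq.darboux}, $(E_y,E_z)$ is a local isometry from $(B\setminus\mathcal C)\cap\{t\ge0,\,r>0\}$ to $\R^2$.
We check that it is injective.
On $\{t\ge1\}$, the function $\langle E,\nu_0\rangle$ determines $v$, and then $E_y$ determines $t$.
On $\{v\ge L+1\}$, the function $E_y$ determines $t$, and then $E_z$ determines $s$.
Finally, \eqref{eq.fold} gives $\tan\frac\omega2=\sqrt2\tan\beta$, so that
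\[
c_y'=\sin\hat\alpha\,\big(\tfrac12\cos\beta\tan\tfrac{\hat\alpha}2-\tfrac1{\sqrt2}\sin\beta\big)\le0 .
\]
Hence $E_y\ge Y(1)$ for $t\ge1$, while $E_y<Y(1)$ for $t<1$.

For $t\ge1$, formula \eqref{eq.gB} reads $g_B=d(t+r^2)^2+8(1-r^2)\,dr^2$, so the isometry extends across $r=0$.
We have identified $M\cap\{t\ge0\}$, outside the tube $\R\times\mathcal C$, with a region in $\R^3$.
Under this identification $\Psi=E$, and $\{t=0\}$ becomes $\{y=0\}$.
The part of the tube below the surface lies in $\{x\le O(L)\}$, and its boundary lies within distance $O(L)$ of the $x$-axis.

So $\Psi$ rounds off both the diagonal and the concave edge.
As $v\to-\infty$, it approaches the totally geodesic plane $\{r=0\}$.
The short convex edge has disappeared, and the curvature of $B$ has taken its place.

\subsection*{Step 4: Cutting off the tail}

Define $c_L$ by \eqref{eq.c} with $\alpha_L$ in place of $\hat\alpha$, and with $c_L=c$ on $[-L,\infty)$.
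Put $E_L(s,t)=tD+c_L(s-t)$.
The profile of this cylinder is symmetric because $\alpha_L(v)+\alpha_L(-v)=\omega$.
Hence
\begin{equation}\label{eq.iota}
\iota E_L(s,t)=E_L(N-s,N-t),
\end{equation}
where $\iota$ is the rotation by $\pi$ about the normal line at $E_L(\frac N2,\frac N2)$.
This line has direction $n_{\Theta/2}$.

In the coordinates $(x,t,r)$, translation by $D$ is translation by $(1,1,0)$.
So for $t\ge2$ we can write
\[
E_L=\Psi+\big(a_1(v),a_2(v),a_3(v)\big).
\]
The $a_j$ vanish for $v\ge-L$.
They are $O(e^{-L/2})$ together with their derivatives, since the same holds for $c_L-c$.
For $v\le-L-1$, the map $E_L$ is a face of type $(0,-)$.
Thus it equals $(s+\delta_1,t+\delta_2,\delta_3)$ there, with constants $\delta_j=O(e^{-L/2})$.

For all $t\ge0$ we define
\[
\Psi'=\Psi+\big(a_1(v),\ \chi(t-2)\,a_2(v),\ a_3(v)\big).
\]
Then $\Psi'=E_L$ for $t\ge2$, and $\Psi'=\Psi$ for $v\ge-L$.
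Moreover,
\begin{equation}\label{eq.end}
\Psi'=\big(s+\delta_1,\ t+\chi(t-2)\delta_2,\ \delta_3\big)\qquad\text{for }v\le-L-1 .
\end{equation}

The defect $ds^2+dt^2-\Psi'^*(dx^2+g_B)$ is supported in $\{t\le2,\ v\le-L\}$ and is $O(e^{-L/2})$ in $C^2$.
Near this set the image of $\Psi'$ is an exponentially small graph over the $(x,t)$-plane.
We pull the defect back along the $r$-lines and multiply it by a fixed cutoff function of $r$, supported in $(-r_1,r_1)$ and equal to $1$ near $0$.
We add the result to the metric of $M$.

For the new metric, $\Psi'$ is isometric and the sectional curvature is at least $-Ce^{-L/2}$.
The metric and the surface extend smoothly by reflection in $\{t=0\}$.
By \eqref{eq.end}, both are invariant under $x$-translations near the plane $\Pi=\{x=-\frac N4+\delta_1\}$.

\subsection*{Step 5: Assembly and scaling}

The side $s=-\frac N4$ of the rectangle $NR$ is mapped into $\Pi$.
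By \eqref{eq.E} and \eqref{eq.iota}, the side $s=\frac{5N}4$ is mapped into $\iota\Pi$, and near this side the surface is a cylinder with rulings perpendicular to $\iota\Pi$.
The plane $\iota\{y=0\}$ is $\{y=y_1\}$, where $y_1=N\cos\beta+O(L)$.

Let $Q^-$ be the part of $M\cap\{t\ge0\}$ which lies below $\Psi'$, between $\Pi$ and $\iota\Pi$, in $\{y\le\frac{y_1}2+1\}$, and at distance at least $N\varrho$ from $\Pi\cap\iota\Pi$.
For large $L$, the conditions involving $\iota\Pi$ and $y$ concern only the Euclidean part of $M$.
Indeed, after scaling by $1/N$ the planes and the surface converge to those of Step~2, and the non-Euclidean part shrinks to the short edge.

In the slab $|y-\frac{y_1}2|\le1$, the set $Q^-$ is $\iota$-invariant by \eqref{eq.iota}.
We glue $Q^-$ to a second copy of itself by $\iota$ along this slab and obtain a smooth cube $Q$.
Its top is isometric to $NR$.
By the symmetries noted above, the metric, the top, and the bottom extend smoothly by reflection in each of the four sides.
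We double $Q$ along one pair of opposite sides and then along the other.
This gives a smooth metric on $T^2\times[0,1]$.

We compute the total mean curvature of the top of $Q$.
The part $2\le t\le N-2$ is the cylinder $E_L$ and contributes $\sqrt2\,\omega(N-4)$.
The part $t\le2$ consists of three pieces:
\begin{itemize}
\item for $s\ge L+3$, it is the second cylinder in \eqref{eq.E} and contributes $-\frac54\beta N+O(L)$,
\item for $-L\le s\le L+3$, it contributes $O(L)$ by Lemma~\ref{lem.vertex} and Step~4,
\item for $s\le-L$, it contributes $O(Ne^{-L/2})$.
\end{itemize}
The part $t\ge N-2$ is congruent to the part $t\le2$.
The bottom contributes $-\Theta y_1$.
By \eqref{eq.m}, the sum is $mN+O(L)$.

Now we scale lengths by $1/N$.
As $L\to\infty$, the sectional curvature is at least $-CN^2e^{-L/2}\to0$, and the total mean curvature tends to $4m$.
The two boundary components are rectangular flat tori.
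One has side lengths $3$ and $2$, and the other has side lengths $2\Theta\varrho$ and $2y_1/N$.

To make the last length independent of $L$, we multiply $dy^2$ by a function of the distance from the axis.
It equals $(N\cos\beta/y_1)^2$ near distance $\varrho$ and $1$ from distance $2\varrho$ on, and it tends to $1$ in $C^2$.
Thus there is a flat metric $\gamma$ on the boundary of $T^2\times[0,1]$ which, for every $\eps>0$, has an extension with
\[
\sec\ge-\eps\qquad\text{and}\qquad\int H\ge m .
\]

Given $i$, take $\eps=i^{-3}$.
Pass to the covering which has degree $i$ on each circle factor, and scale lengths by $1/i$.
The boundary metric is again $\gamma$.
The sectional curvature is at least $-1/i$, and the total mean curvature is at least $i^2\cdot i^{-1}m=im$.
This proves Theorem~\ref{thm.sec}.\qed

\section{Proof of Theorem~\ref{thm.ric}}

We may assume $\lambda\ge0$.
We will use the following result of W.~Wang and Zhu \cite{WZ}: on a compact connected manifold of dimension $n\ge3$ with nonempty boundary, every boundary metric extends to a metric $g$ with $\Ric_g>\lambda g$.
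For $\lambda=0$ this also follows from Lemma~\ref{lem.layer} below, applied to a large multiple of a positively curved metric.
Such a metric exists by Gromov's h-principle for open manifolds \cite{G69}.

\subsection*{Step 1: Boundary layers}

We work at a point of a coordinate chart.
Norms of tensors, and comparisons of tensors with numbers, refer to the Euclidean metric of the chart.
For $\rho>0$ put
\[
\|T\|_\rho=|T|+\rho|\partial T|+\rho^2|\partial^2T| .
\]
Let $\psi$ be a function with $0\le\psi\le1$ at the point.
We call a metric $g$ and a symmetric tensor $h\ge0$ \emph{$\Lambda$-admissible at scale $\rho$} if
\[
\|g\|_\rho,\ \|h\|_\rho,\ \|\psi\|_\rho\le\Lambda,\qquad \rho|d\psi|\ge\Lambda^{-1},\qquad g-h\ge\Lambda^{-1}.
\]

\begin{lemma}\label{lem.layer}
For each $\Lambda$ there exist a constant $C$ and a smooth convex function $f\colon(-\infty,1]\to[0,1]$, with $f=0$ on $(-\infty,0]$ and $f(1)=1$, for which the following holds.
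Put $\tilde g=g-f(\psi)h$ and $\D(g,h)=\Ric_{\tilde g}-\Ric_g$, and let all pairs be $\Lambda$-admissible at scale $\rho$.
\begin{enumerate}[label=(\roman*)]
\item
Split the coordinates into $k\ge2$ first ones and $n-k\ge0$ remaining ones, denoted by $x'$.
Suppose $g=g_1\oplus dx'^2$ and $h=h_1\oplus\mu\,dx'^2$, where $g_1$, $h_1$, and $\psi$ do not depend on $x'$ and $\mu\ge0$ is constant.
If $h_1\ge\theta$, $\|h_1\|_\rho\le\Lambda\theta$, and $\mu\le\Lambda\theta$ for some number $\theta$, then
\[
\D(g,h)\ge C^{-1}\mu\,\rho^{-2}f''(\psi).
\]
\item
$|\D(g,h)-\D(g',h')|\le C\rho^{-2}f''(\psi)\,\big(\|h\|_\rho\|g-g'\|_\rho+\|h-h'\|_\rho\big)$.
\item
On the hypersurface $\{\psi=1\}$ we have $|H_{\tilde g}\,dA_{\tilde g}-H_g\,dA_g|\le C\rho^{-1}\|h\|_\rho\,dA_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may assume $\rho=1$.
Given $a\ge1$, put
\[
q(\psi)=e^{(2a+2)(1-1/\psi)},\qquad f=-\tfrac1a\log\big(1-(1-e^{-a})q\big)\qquad\text{for }\psi>0.
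\]
Then $f''=(q''/q')f'+af'^2$ and $q''/q'\ge2a$.
Convexity gives $f\le f'$, and hence
\begin{equation}\label{eq.f}
f''\ge a\,(f+f'+f'^2).
\end{equation}
In the coordinate formula for the Ricci tensor we collect the terms containing $f''$.
This yields
\[
\D(g,h)=\tfrac12f''\,|d\psi|^2\big(h^\top+(\tr h^\top)\,\nu\otimes\nu\big)+\mathcal E(g,h).
\]
Here $\nu=d\psi/|d\psi|$, the tensor $h^\top$ is the part of $h$ tangential to the level set of $\psi$, and norms and traces are taken with respect to $\tilde g$.

The remainder $\mathcal E$ is a smooth function of $f$, $f'$, and the $2$-jets of $g$, $h$, and $\psi$.
It is a polynomial of degree at most two in $f'$.
It vanishes if the jet of $h$ vanishes, and also if $f=f'=0$.
By \eqref{eq.f}, $\mathcal E$ and its first two derivatives with respect to the jets are bounded by $C_0f''/a$, where $C_0$ depends only on $\Lambda$ and $n$.
Since the admissible pairs form a convex set, this gives (ii).

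In (i), the first term of $\D$ is at least $c\,f''\cdot(\theta\oplus\mu)$ with respect to the two blocks, where $c=c(\Lambda,n)>0$.
The tensor $\mathcal E(g,h_1\oplus0)$ comes from Riemannian products, so it lives in the first block.
Its norm is $O(\theta f''/a)$.
It differs from $\mathcal E(g,h)$ by $O(\mu f''/a)$.
Choosing $a$ large in terms of $\Lambda$ and $n$ proves (i).

Finally, $H\,dA$ depends smoothly on the $1$-jet of the metric.
This gives (iii).
\end{proof}

For $k=n$, part (i) says that $\D(g,h)\ge0$ whenever $h\ge\theta$ and $\|h\|_\rho\le\Lambda\theta$.

In our applications the boundary is a graph $z=u(x)$, and $\eta$ is the difference between its induced metric and a smaller metric which we want to achieve.
We then take $h=\eta+\frac1n(\tr\eta)\,\nu\otimes\nu$ along the boundary, with $\nu$ the unit conormal, and extend $h$ independently of $z$.
We call $h$ the \emph{extension} of $\eta$.

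\subsection*{Step 2: A periodic model}

\begin{lemma}\label{lem.origami}
There is a doubly periodic piecewise affine function $u_0\colon\R^2\to\R$ whose graph is isometric to the Euclidean plane and has positive total mean curvature per period.
\end{lemma}

\begin{proof}
We fold the strip $\R\times[0,1]$ using \eqref{eq.fold}.
The angles $\varphi$ of the faces run periodically through $0,-\frac\pi6,\frac\pi6$, and the signs alternate.
The creases meet $\{t=0\}$ at equal distances, so large that they are disjoint.
After six faces the pattern repeats by a horizontal translation.
On the strip we have $y=t\cos\beta$, and $x$ increases with $s$.
So reflection in the planes $y\in\Z\cos\beta$ produces a doubly periodic graph which is isometric to the plane.

The edges in these planes have exterior angles $\pm2\beta$ and are shared by two strips.
Through them, a face of type $(\varphi,\pm)$ contributes $\pm\beta$ times the length of its side in $\{t=1\}$ minus the length of its side in $\{t=0\}$.
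If we assign these length differences to the creases which cause them, a crease with angle $\Theta$ contributes in total
\[
G(\Theta)=\sgn(\Theta)\,\omega\sqrt{1+p^2}-2\beta p .
\]
This is an odd function of $\Theta$, and $G(\Theta)\to\pi\tan\frac\Theta4$ as $\beta\to\frac\pi2$.
The creases have $\Theta=-\frac\pi6,\frac\pi3,-\frac\pi6$.
So the total mean curvature per period is a positive multiple of $G(\frac\pi3)-2G(\frac\pi6)$.
This is positive for $\beta$ near $\frac\pi2$, since $\tan\frac\pi{12}>2\tan\frac\pi{24}$.
\end{proof}

From now on, $x$ denotes a point of $\R^{n-1}$.

\begin{lemma}\label{lem.model}
There exist a lattice $\Gamma\subset\R^{n-1}$, a constant metric $\gamma_*$, smooth $\Gamma$-periodic functions $u<0$ and $\rho>0$, a diffeomorphism $\Phi$ of $\R^{n-1}$, and constants $\Lambda,m>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item
There is an isotopy $\Phi_s$ from the identity to $\Phi$ through diffeomorphisms commuting with $\Gamma$.
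\item
The tensor $\eta=dx^2+du^2-\Phi^*\gamma_*$ is positive definite.
\item
Let $h$ be the extension of $\eta$, let $\psi=1-(u-z)/\rho$, and let $f$ be the function which Lemma~\ref{lem.layer} associates with $\Lambda$.
For all $\tau\in[0,1]$, the pair $(\geu,\tau h)$ is $\frac\Lambda2$-admissible at scale $\rho$ where $0\le\psi\le1$.
The metric $\geu-\tau f(\psi)h$ on $\{z\le u\}$ satisfies $\Ric\ge m\tau f''(\psi)$.
Its total mean curvature per unit $x$-volume is at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $n=3$.
We take $u_0$ from Lemma~\ref{lem.origami}, subtract a constant to make it negative, and let $\Gamma$ be its period lattice.
Unfolding the graph gives a constant metric $\gamma_0$ and a piecewise affine homeomorphism $\Phi^0$, commuting with $\Gamma$, such that $(\Phi^0)^*\gamma_0=dx^2+du_0^2$.
Let $V$ and $S$ be the projections of the vertices and of the edges to $\R^2$.
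We smooth at a small scale $w$.
The constants $c$ and $C$ below do not depend on $w$.

\emph{Edges.}
Near an edge, $u_0$ is an affine function plus a multiple of $|\ell|$, where $\ell$ is the signed distance from the projected edge.
We replace $|\ell|$ by $w\tilde P(\ell/w)$, where $\tilde P$ is smooth and agrees with the absolute value outside $[-1,1]$.
The graph becomes a cylinder with rulings parallel to the edge.
Its total turning angle is the exterior angle of the edge.

A convex $\tilde P$ shortens the cross section of the cylinder, while a strongly oscillating one lengthens it.
So we can choose $\tilde P$ such that the length is unchanged.
Then $\Phi^0$, restricted to the two sides of the rounded strip, extends across the strip as an isometry.

\emph{Vertices.}
This defines a smooth function $u$ and an embedding $\Phi^1$ with $(\Phi^1)^*\gamma_0=dx^2+du^2$ outside the disks of radius $Cw$ about $V$.
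We extend $u$ smoothly over the disks and extend $\Phi^1$ to a diffeomorphism.
We make these choices once on each tangent cone, for $w=1$, and then rescale.
Thus $\Phi^1$ is uniformly bi-Lipschitz.
Each disk contributes $O(w)$ to the total mean curvature.
Hence the total mean curvature per period converges to that of $u_0$ as $w\to0$.

Let $\rho$ be a periodic regularized distance function \cite[Chapter~VI, \S2]{St} comparable to $w+d(\cdot,S)$.
Then
\begin{equation}\label{eq.bounds}
|\partial^ju|+|\partial^j\rho|+|\partial^j\Phi^1|\le C\rho^{1-j}\qquad\text{for }j=1,2,3.
\end{equation}

\emph{Making the graph too large.}
We compose $\Phi^1$ with a contraction $\Phi^2$ toward the points of $\Phi^0(V)$.
Choose $R_1$ such that $\Phi^1$ maps each disk into the $\gamma_0$-ball of radius $R_1w$ about the corresponding point.
Choose $\kappa\in(0,1)$ with $\kappa^2(\Phi^1)^*\gamma_0\le\frac12dx^2$.
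Let $\zeta$ be a smooth function on $[0,\infty)$ with $\zeta(0)=0$ whose derivative is nonincreasing, equals $1-\kappa$ on $[0,R_1]$, and equals $R^{-1/2}$ for large $R$.

In $\gamma_0$-polar coordinates about each point of $\Phi^0(V)$, let $\Phi^2$ be the radial map $R\mapsto R-w\zeta(R/w)$.
We cut off the displacement in a fixed small annulus, where it is $O(\sqrt w)$ together with its derivatives.
Inside this annulus, the singular values of $d\Phi^2$ are $1-\zeta'(R/w)$ and $1-\frac wR\zeta(R/w)$.
They are at least $\kappa$, and their distance from $1$ is comparable to $(w/(w+R))^{1/2}$.

Put $\Phi=\Phi^2\circ\Phi^1$ and $\gamma_*=(1-C_1\sqrt w)\gamma_0$, where $C_1$ is so large that it absorbs the cutoff error.
Outside the disks we have $\eta=(\Phi^1)^*\big(\gamma_0-(\Phi^2)^*\gamma_*\big)$, and inside them $\eta\ge\frac12dx^2$.
With $\theta=\big(w/(w+d(\cdot,V))\big)^{1/2}$, it follows that
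\begin{equation}\label{eq.eta}
\eta\ge c\,\theta,\qquad\|\eta\|_\rho\le C\theta,\qquad\Phi^*\gamma_*\ge c .
\end{equation}
This proves (ii).
The map $\Phi$ induces a diffeomorphism of the $2$-torus which is homotopic to the identity, and therefore isotopic to it \cite[\S1.4]{FM}.
Lifting the isotopy, and composing it with translations if necessary, gives (i).

For $n>3$ we take the product with $\R^{n-3}$.
On this factor we use any lattice, let $\Phi$ be the identity, and put $\gamma_*=(1-C_1\sqrt w)\,dx'^2$.

\emph{The layer.}
By \eqref{eq.bounds} and \eqref{eq.eta}, the admissibility in (iii) and the hypotheses of Lemma~\ref{lem.layer}(i) hold with a constant $\Lambda$ independent of $w$.
Here $k=3$ and $\mu=\tau C_1\sqrt w$; note that $\sqrt w\le C\theta$.
This gives the Ricci bound, with a constant depending on $w$.

By Lemma~\ref{lem.layer}(iii), the layer changes the total mean curvature per period by at most $C\int\theta/\rho$.
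Integrating first across the edges and then along them, we find
\[
\int\frac\theta\rho\le C\log\frac1w\int_0^C\Big(\frac w{w+R}\Big)^{1/2}dR\le C\sqrt w\,\log\frac1w .
\]
This tends to $0$.
We fix $w$ so small that the total mean curvature stays positive, and then choose $m$.
\end{proof}

\subsection*{Step 3: Inserting the model}

Write $\Sigma=\partial X$.
We use a small parameter $\delta>0$ and, after it has been fixed, a scale $\eps\to0$.
Constants denoted by $c$ and $C$ depend only on the model and on $(\Sigma,\gamma)$.
Those in $O(\cdot)$ and $o(\cdot)$ may also depend on $\delta$.

Choose coordinates $x$ about a point of $\Sigma$ such that $\gamma=\gamma_*$ at this point.
Let $U$ be a coordinate ball of volume $|U|\le1$ on which $|\gamma-\gamma_*|\le\delta^2$.
Choose concentric balls $U_0\Subset U_1\Subset U_2\Subset U_3\Subset U$ with $|U\setminus U_0|\le\delta|U|$.
Put $\delta'=\delta|U|$.
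Fix $K\ge1$ with $K\,dx^2\ge2\,\Phi_s^*\gamma_*$ for all $s$.

We choose a smooth metric $\bar\gamma$ on $\Sigma$ as follows:
\begin{itemize}
\item on $U_3$ it is $b\,dx^2$, where $1\le b\le K$, with $b=1$ on $U_1$ and $b=K$ on $U_3\setminus U_2$,
\item on $U\setminus U_3$ it is a convex combination of $K\,dx^2$ and $(1+\delta')\gamma$,
\item outside $U$ it is $(1+\delta')\gamma$.
\end{itemize}
Extend $\bar\gamma$ to a metric $g$ on $X$ with $\Ric_g>\lambda g$.
Near the boundary let $-z$ be the distance from $\Sigma$, so that $g=dz^2+\bar\gamma+O(z)$.

For $j=1,2$ let $\zeta_j\colon\Sigma\to[0,1]$ be a cutoff function.
We require that $\zeta_1=1$ on $U_0$ with support in $U_1$, and that $\zeta_2=1$ on $U_2$ with support in $U_3$.
Put
\[
u_\eps(x)=\eps\,\zeta_2(x)\,u(x/\eps),\qquad \Phi_\eps(x)=\eps\,\Phi_{\zeta_2(x)}(x/\eps),
\]
extended outside $U$ by $0$ and by the identity.
For small $\eps$, the map $\Phi_\eps$ is a diffeomorphism of $\Sigma$.
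It is isotopic to the identity, as one sees by replacing $\zeta_2$ with $s\zeta_2$.

Let $X_\eps=X\setminus\{z>u_\eps\}$, and identify $\partial X_\eps$ with $\Sigma$ by projection.
We will deform $g$ in two steps so that it induces $\Phi_\eps^*\gamma$ on $\partial X_\eps$.

\emph{First deformation.}
Put $\tau=(1-\delta)\zeta_1^4$ and
\[
g'=g-\tau\,f(\psi)\,h\qquad\text{on }X_\eps,
\]
where $\psi$ and the coefficients of $h$ are evaluated at $(x,z)/\eps$.
We rescale the coordinates and the metrics by $1/\eps$.
In the layer over $U_1$, the metric $g$ is then $O(\eps)$-close to $\geu$ in $C^2$.
Freezing $\tau$ at the point under consideration changes the $2$-jet of $\tau h$ by $O(\eps\zeta_1^3+\eps^2\zeta_1^2)$.
Lemma~\ref{lem.model}(iii), Lemma~\ref{lem.layer}(ii), and Young's inequality give
\[
\eps^2(\Ric_{g'}-\Ric_g)\ge f''(\psi)\Big(m(1-\delta)\zeta_1^4-O\big(\eps\zeta_1^4+\eps\zeta_1^3+\eps^2\zeta_1^2\big)\Big)\ge-O(\eps^4).
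\]
Since $g'\le g$ and $\lambda\ge0$, we obtain $\Ric_{g'}>\lambda g'$ for small $\eps$.

Over $U_0$ the rescaled data are uniformly close to those of the model with $\tau=1-\delta$.
Over $U\setminus U_0$ we have $|H_{g'}|\le C/\eps$ for small $\eps$.
Outside $U$ nothing has changed.
Therefore
\begin{equation}\label{eq.gain}
\eps\int_{\partial X_\eps}H_{g'}\ge m|U_0|-C\delta|U|-o(1).
\end{equation}

\emph{Second deformation.}
Let $\eta'$ be the metric induced by $g'$ on $\partial X_\eps$ minus $\Phi_\eps^*\gamma$.
We rescale by $1/\eps$ about a point $x_0$, using normal coordinates of $\gamma$ if $x_0\notin U$.
Then $\eta'$ differs by $o(1)$ in $C^2$, uniformly in $x_0$, from
\[
\begin{cases}
(b-1)\,dx^2+(1-\tau)\,\eta+\Phi^*(\gamma_*-\gamma)&\text{if }x_0\in U_2,\\
K\,dx^2+\zeta_2^2\,du^2-\Phi_{\zeta_2}^*\gamma&\text{if }x_0\in U_3\setminus U_2,\\
\bar\gamma-\gamma&\text{if }x_0\notin U_3 .
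\end{cases}
\]
Here $b$, $\tau$, $\zeta_2$, $\gamma$, and $\bar\gamma$ are frozen at $x_0$.

For small $\delta$, each of these tensors is bounded below by $c\theta'$ and has $C^2$-norm at most $C\theta'$.
In the first case we can take $\theta'=b-\tau\ge\delta$, because $\gamma_*-\gamma=O(\delta^2)$ with a constant independent of $\delta$.
In the second case we can take $\theta'=1$.
In the third case $\theta'$ is the trace of $\bar\gamma-\gamma$ with respect to $\gamma$, which is at least $\delta'$.
Since $\theta'\ge\delta'$ in all cases, for small $\eps$ we get
\[
\eta'\ge c\,\theta',\qquad\|\eta'\|_\eps\le C\theta' .
\]
Moreover, $\theta'=\delta$ on $U_0$, $\theta'\le C$ on $U$, and $\theta'\le C\delta'$ outside $U$.
Hence $\int_\Sigma\theta'\le C\delta|U|$.

The frozen versions of $g'$, $u_\eps$, and $\Phi_\eps^*\gamma$ range in a compact family which does not depend on $\delta$.
Let $h'$ be the extension of $\eta'$ and put $\psi'=1-(u_\eps-z)/(c\eps)$.
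For a sufficiently small $c$, we have $g'-h'\ge c$ in the layer $0\le\psi'\le1$.
Thus the hypotheses of Lemma~\ref{lem.layer}(i) with $k=n$ hold at scale $\eps$, with a constant $\Lambda'$ independent of $\delta$ and $\eps$.
Let $\tilde f$ be the function associated with $\Lambda'$, and put
\[
g''=g'-\tilde f(\psi')\,h' .
\]
This metric induces $\Phi_\eps^*\gamma$ on the boundary and satisfies $\Ric_{g''}\ge\Ric_{g'}>\lambda g'\ge\lambda g''$.
By Lemma~\ref{lem.layer}(iii) and \eqref{eq.gain},
\[
\eps\int_{\partial X_\eps}H_{g''}\ge\big(m(1-\delta)-C\delta\big)|U|-o(1).
\]
We fix $\delta$ so small that the bracket is positive.
Then the total mean curvature of $g''$ tends to $\infty$ as $\eps\to0$.

Since $\Phi_\eps$ is isotopic to the identity, there is a diffeomorphism $X\to X_\eps$ which restricts to $\Phi_\eps^{-1}$ on the boundary.
The pullback of $g''$ under this map induces $\gamma$.
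This proves Theorem~\ref{thm.ric}.\qed

\end{document}
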